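\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\D}{\mathcal{D}_s}
\newcommand{\Dc}{\widetilde{\mathcal{D}}_s}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cl}{\mathcal{C}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\SC}{SC}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The fractional Monge--Amp\`ere obstacle problem]
{A direct solution of the obstacle problem for a \\ fractional Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Jhaveri and Stinga that the
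fractional Monge--Amp\`ere obstacle problem has a unique classical solution, which is
Lipschitz and semiconcave. The proof is a single pointwise Perron construction, with no
viscosity solutions and no approximating problems.
\end{abstract}

\maketitle

\section{Introduction}

Nonlocal obstacle problems have a well developed theory when the operator is uniformly
elliptic. The case of the fractional Laplacian is due to Silvestre \cite{Silvestre} and to
Caffarelli--Salsa--Silvestre \cite{CSS}, and more general homogeneous operators were
treated by Caffarelli--Ros-Oton--Serra \cite{CRS}.

This note concerns the degenerate problem studied by Jhaveri and Stinga in \cite{JS}:
\begin{equation}\label{eq:obstacle}
\begin{cases}
\D u\geq u-\phi&\hbox{in}~\R^n\\
u\leq\psi&\hbox{in}~\R^n\\
\D u=u-\phi&\hbox{in}~\{u<\psi\}\\
\displaystyle\lim_{|x|\to\infty}(u-\phi)(x)=0.
\end{cases}
\end{equation}
Throughout, $n\geq1$, $1/2<s<1$, and
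\[
\D u(x)=\inf_{A\in\M}\frac{c_{n,s}}{2}\int_{\R^n}
\frac{u(x+y)+u(x-y)-2u(x)}{|A^{-1}y|^{n+2s}}\,dy,
\]
where $c_{n,s}>0$ is a normalizing constant and $\M$ consists of the symmetric positive
definite $n\times n$ matrices with determinant one. The datum $\phi$ is strictly convex
and asymptotic to a cone; see section \ref{sec:prelim}.

The fractional Monge--Amp\`ere operator $\D$ is due to Caffarelli and Charro \cite{CC}.
It fails to be uniformly elliptic because $\M$ is unbounded when $n\geq2$. They proved
that the problem without obstacle,
\begin{equation}\label{eq:free}
\begin{cases}
\D\bar u=\bar u-\phi&\hbox{in}~\R^n\\
\displaystyle\lim_{|x|\to\infty}(\bar u-\phi)(x)=0,
\end{cases}
\end{equation}
has exactly one classical solution $\bar u$. We will recover this fact along the way.

The hypotheses on the obstacle are those of \cite{JS}. Namely, $\psi\in C^{2,1}(\R^n)$,
with global bounds on its derivatives, and
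\begin{equation}\label{eq:psi}
\psi>\phi\quad\hbox{in}~\R^n\qquad\hbox{and}\qquad
\{\psi\leq\bar u\}\subset\mathcal{K}\quad\hbox{for a compact set}~\mathcal{K}.
\end{equation}
(We write the second condition in the form in which it is used in \cite[Lemma~3.5]{JS}.)
Our purpose is to give a simpler proof of the following result.

\begin{thm}[{\cite[Theorem~1.1]{JS}}]\label{thm:main}
Problem \eqref{eq:obstacle} has one and only one classical solution $u$. It satisfies
$[u]_{\Lip(\R^n)}\leq M_1$ and $\SC(u)\leq M_2$, where
\[
M_1=\max\big\{[\phi]_{\Lip(\R^n)},[\psi]_{\Lip(\R^n)}\big\}\quad\hbox{and}\quad
M_2=\max\big\{\SC(\phi),\SC(\psi)\big\}.
\]
In addition, $\{u=\psi\}$ is a compact subset of $\mathcal{K}$, and $u>\phi$ in $\R^n$.
\end{thm}

The proof in \cite{JS} first constructs the largest viscosity subsolution below $\psi$.
To show that it solves the equation, Jhaveri and Stinga solve a second family of obstacle
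problems, for uniformly elliptic operators $\D^\varepsilon$ approximating $\D$. They prove
that the limit of these solutions stays strictly above $\phi$, and they extend the
ellipticity theorem of \cite{CC} to $\D^\varepsilon$, uniformly in $\varepsilon$. They then
pass to the limit by viscosity stability and identify the two constructions.

Two observations make all of this unnecessary. The first is that the bound on second
differences asserted by the theorem can be built into the operator as a cap. The capped
operator is defined at every point for every continuous function, and the supremum $u$ of
its subsolutions is a subsolution by Fatou's lemma. In the end, the cap is not active on
$u$. The second observation is that ellipticity is needed only at a point where the
equation fails, and there it is automatic, because $\D u>u-\phi\geq0$. At such a point we
can lift $u$ by an explicit paraboloid, for all $A\in\M$ at once. Thus the equation is
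obtained at every point of $\{u<\psi\}$ without knowing that $u>\phi$. This strict
inequality, the delicate step in \cite{JS}, then follows in a few lines.

Several ingredients are borrowed, although we prove everything that we use. Lifting a
maximal subsolution is the usual last step of Perron's method, see Ishii \cite{Ishii};
for this method applied to other nonlocal Monge--Amp\`ere operators, see
\cite{CS-MA,CSC}. That nonlocal subsolutions can often be evaluated pointwise was observed
by Caffarelli and Silvestre \cite[Lemma~3.3]{CS}. The comparison of $u$ with its translates
and their averages is taken from \cite[Lemma~3.6]{JS}, and the reduction of $u>\phi$ to
$\D\phi>0$ goes back to \cite{CC}. Lemma \ref{lem:lines} is \cite[Proposition~3.3]{CC},
proved with the same matrices. Our cap appears there as a majorant, and an integrated form
of \eqref{eq:parallelogram} is the nonlocal semiconcavity condition of
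Charro--Gonz\'alez--Soria-Carro \cite{CGS}. To our knowledge, the capped Perron class and
the argument of Lemma \ref{lem:equation} are new. We do not revisit the regularity results
for $\nabla u$ and the free boundary, which are deduced in \cite{JS} from Theorem
\ref{thm:main} and the uniformly elliptic theory.

Section \ref{sec:prelim} contains the notation, two lemmas on semiconcave functions, and
the definition of the capped operator. Theorem \ref{thm:main} is proved in section
\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $B_r$ for the open ball of radius $r$ about the origin, $[w]_{\Lip(\mathcal{O})}$
for the Lipschitz constant of $w$ on a set $\mathcal{O}$, and
\[
\delta(w,x,y)=w(x+y)+w(x-y)-2w(x),\qquad
\SC(w)=\sup_{x\in\R^n,\,y\neq0}\frac{\delta(w,x,y)}{|y|^2}.
\]
For continuous $w$, the bound $\SC(w)\leq M$ says that $M|x|^2/2-w(x)$ is convex.

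As in \cite{CC,JS}, the function $\phi\in C^{2,\sigma}(\R^n)$ is strictly convex and equals
$\Gamma+\eta$ near infinity. Here $\Gamma$ is a cone, that is, a positively homogeneous
function of degree one, and $|D^j\eta(x)|\leq a|x|^{-j-\epsilon}$ for $j=0,1,2$ and some
$a,\epsilon>0$. The first two derivatives of $\Gamma=\phi-\eta$ are bounded on a large
sphere, so, by homogeneity, $\nabla\Gamma=O(1)$ and $D^2\Gamma=O(|x|^{-1})$ at infinity.
Hence $\nabla\phi$ is bounded and $D^2\phi\to0$ at infinity. It follows that
$0<M_1,M_2<\infty$ and that
\begin{equation}\label{eq:phi}
\lim_{|x|\to\infty}\delta(\phi,x,y)=0\quad\hbox{for each}~y\in\R^n.
\end{equation}

Let $\Cl$ be the set of functions $w$ with $[w]_{\Lip(\R^n)}\leq M_1$ and $\SC(w)\leq M_2$.
Every $w\in\Cl$ satisfies
\begin{equation}\label{eq:omega}
\delta(w,x,y)\leq\omega(y):=\min\big\{2M_1|y|,M_2|y|^2\big\}\quad\hbox{for all}~x,y\in\R^n.
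\end{equation}

\subsection{The fractional Monge--Amp\`ere operator}

For $A\in\M$, set
\[
d\mu_A(y)=\frac{c_{n,s}}{2}\frac{dy}{|A^{-1}y|^{n+2s}}\quad\hbox{and}\quad
L_A^sw(x)=\int_{\R^n}\delta(w,x,y)\,d\mu_A(y),
\]
so that $\D w=\inf_{A\in\M}L_A^sw$. We abbreviate $\mu=\mu_{\Id}$. The substitution $y=Az$
and polar coordinates give
\begin{equation}\label{eq:polar}
\int_{\R^n}f\,d\mu_A=\int_{\R^n}f(Az)\,d\mu(z)
=\int_{\Sph}\int_0^\infty f(te)\,\frac{dt}{t^{1+2s}}\,d\nu_A(e),
\end{equation}
where $d\nu_A(e)=\frac12c_{n,s}|A^{-1}e|^{-n-2s}\,de$. Since $1<2s<2$, the function $\omega$
is integrable with respect to each $\mu_A$. In particular, $L_A^sw(x)\in[-\infty,\infty)$ is
defined at every point when $w\in\Cl$. We put
\[
C_0=\int_{\R^n}\omega\,d\mu.
\]

\begin{defn}
A continuous function $u$ is a \emph{classical solution} of \eqref{eq:obstacle}, or of
\eqref{eq:free}, if the integrals $L_A^su(x)$ converge absolutely for all $x\in\R^n$ and
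$A\in\M$, and the conditions of the problem hold at every point.
\end{defn}

A classical solution is also a viscosity solution in the sense of \cite{CC,JS}, because
raising a function away from $x$ can only increase its second differences at $x$.

The first lemma turns positivity of $\D w$ at one point into positivity along every line
through that point.

\begin{lem}\label{lem:lines}
If $w\in\Cl$ and $\D w(0)>0$, then there is $\kappa>0$ such that
\[
J_w(e):=\int_0^\infty\delta(w,0,te)\,\frac{dt}{t^{1+2s}}\geq\kappa
\quad\hbox{for every}~e\in\Sph.
\]
\end{lem}

\begin{proof}
Write $\delta(y)=\delta(w,0,y)$. By \eqref{eq:omega}, for all $p,q\in\R^n$,
\begin{equation}\label{eq:parallelogram}
\delta(p+q)+\delta(p-q)=2\delta(p)+\delta(w,p,q)+\delta(w,-p,q)\leq2\delta(p)+2\omega(q).
\end{equation}
Fix $e\in\Sph$ and split $z\in\R^n$ as $z=z_1e+z'$ with $z'\perp e$. For $\rho>0$, the formula
$Az=\rho^{n-1}z_1e+z'/\rho$ defines a matrix $A\in\M$. The measure $\mu$ is invariant under
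$z'\mapsto-z'$, and $\omega(z'/\rho)\leq\omega(z/\rho)$. Therefore, \eqref{eq:polar} and
\eqref{eq:parallelogram} yield
\begin{align*}
\D w(0)\leq\int_{\R^n}\delta(Az)\,d\mu(z)
&\leq\int_{\R^n}\delta(\rho^{n-1}z_1e)\,d\mu(z)+\int_{\R^n}\omega(z/\rho)\,d\mu(z)\\
&=C_1\rho^{2s(n-1)}J_w(e)+C_0\rho^{-2s},
\end{align*}
where $C_1=\int_{\Sph}|\xi\cdot e|^{2s}\,d\nu_{\Id}(\xi)>0$ does not depend on $e$. The last
equality follows from polar coordinates, scaling, and the evenness of $\delta$; all the
integrands have integrable positive parts. Now choose $\rho$ so that
$C_0\rho^{-2s}=\frac12\D w(0)$.
\end{proof}

The second lemma says that a function in $\Cl$ is flat to order $2s$ at any point where its
fractional Laplacian is finite.

\begin{lem}\label{lem:flat}
If $w\in\Cl$ and $L_{\Id}^sw(0)>-\infty$, then there is an affine function $\ell$ with
$\ell(0)=w(0)$ such that
\[
\theta(r):=r^{1-2s}[w-\ell]_{\Lip(B_{2r})}
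\]
is bounded on $(0,\infty)$ and tends to $0$ as $r\searrow0$.
\end{lem}

\begin{proof}
By semiconcavity, there is an affine $\ell$ for which the convex function
$g(y)=\ell(y)+M_2|y|^2/2-w(y)$ is nonnegative and vanishes at $0$. Since
$g(y)+g(-y)=M_2|y|^2-\delta(w,0,y)$, the function $g(y)|y|^{-n-2s}$ is integrable in $B_1$.
Hence, as $r\searrow0$,
\[
[g]_{\Lip(B_{2r})}\leq\frac1r\sup_{B_{3r}}g\leq\frac{1}{r|B_r|}\int_{B_{4r}}g\,dy
\leq Cr^{2s-1}\int_{B_{4r}}\frac{g(y)}{|y|^{n+2s}}\,dy=o(r^{2s-1}).
\]
The first inequality holds because $g\geq0$ and its slopes increase along lines. The second
is Jensen's inequality on balls of radius $r$. The Lipschitz constant of $M_2|y|^2/2$ in
$B_{2r}$ is $2M_2r=o(r^{2s-1})$, so $\theta(r)\to0$. Finally, $\theta$ is bounded away from
$r=0$ because $w-\ell$ is globally Lipschitz and $2s>1$.
\end{proof}

\subsection{The capped fractional Monge--Amp\`ere operator}

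For any $w\in C(\R^n)$ and $x\in\R^n$, define
\[
\Dc w(x)=\inf_{A\in\M}\int_{\R^n}\min\big\{\delta(w,x,y),\omega(y)\big\}\,d\mu_A(y)
\in[-\infty,C_0].
\]
The integrals make sense because the integrands are bounded above by $\omega$. The operator
$\Dc$ commutes with translations and is unchanged when a constant is added to $w$. It is
concave in $w$, since $t\mapsto\min\{t,\omega(y)\}$ is concave. By \eqref{eq:omega},
\begin{equation}\label{eq:agree}
\Dc w=\D w\quad\hbox{for every}~w\in\Cl.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let
\[
\F=\big\{w\in C(\R^n):w\leq\psi~\hbox{and}~\Dc w\geq w-\phi~\hbox{at every point of}~\R^n\big\}
\]
and
\[
u(x)=\sup_{w\in\F}w(x).
\]
Convexity gives $\Dc\phi\geq0$, so $\phi\in\F$. Every $w\in\F$ satisfies
$w-\phi\leq\Dc w\leq C_0$. Thus,
\begin{equation}\label{eq:bounds}
\phi\leq u\leq\min\{\psi,\phi+C_0\}.
\end{equation}

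\begin{lem}\label{lem:sub}
We have $u\in\F\cap\Cl$. Consequently, the integrals $L_A^su(x)$ converge absolutely and
$\D u\geq u-\phi$ at every point of $\R^n$.
\end{lem}

\begin{proof}
If $w\in\F$ and $h\in\R^n$, then $w(\cdot+h)-M_1|h|\in\F$, because $\phi$ and $\psi$ are
$M_1$-Lipschitz. Taking the supremum over $w$ gives $u(\cdot+h)-M_1|h|\leq u$. So
$[u]_{\Lip(\R^n)}\leq M_1$.

Next, fix $x\in\R^n$ and $A\in\M$, and pick $w_k\in\F$ with $w_k(x)\to u(x)$. As $w_k\leq u$,
we have $\limsup_k\delta(w_k,x,y)\leq\delta(u,x,y)$ for every $y$. By Fatou's lemma, with
majorant $\omega$,
\[
\int_{\R^n}\min\{\delta(u,x,\cdot),\omega\}\,d\mu_A
\geq\limsup_{k\to\infty}\int_{\R^n}\min\{\delta(w_k,x,\cdot),\omega\}\,d\mu_A
\geq u(x)-\phi(x).
\]
Hence $u\in\F$.

Finally, let $w=\frac12\big(u(\cdot+h)+u(\cdot-h)-M_2|h|^2\big)$. Then $w\leq\psi$, since
$u\leq\psi$ and $\SC(\psi)\leq M_2$. By the concavity of $\Dc$ and the bound
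$\SC(\phi)\leq M_2$,
\[
\Dc w(x)\geq\frac{(u-\phi)(x+h)+(u-\phi)(x-h)}{2}\geq w(x)-\phi(x).
\]
So $w\in\F$ and $w\leq u$, which means that $\SC(u)\leq M_2$. Therefore $u\in\Cl$, and
\eqref{eq:agree} gives $\D u\geq u-\phi$. The convergence is absolute because
$\delta(u,x,\cdot)\leq\omega$ and $L_A^su(x)\geq0$.
\end{proof}

\begin{lem}\label{lem:decay}
We have $(u-\phi)(x)\to0$ as $|x|\to\infty$.
\end{lem}

\begin{proof}
By \eqref{eq:bounds}, $m=\limsup_{|x|\to\infty}(u-\phi)(x)$ is finite. Choose $x_k$ with
$|x_k|\to\infty$ and $(u-\phi)(x_k)\to m$. For each $y$, \eqref{eq:phi} gives
\[
\limsup_{k\to\infty}\delta(u,x_k,y)=\limsup_{k\to\infty}\delta(u-\phi,x_k,y)\leq m+m-2m=0.
\]
By Lemma \ref{lem:sub} and Fatou's lemma, again with majorant $\omega$, we get
$m\leq\limsup_kL_{\Id}^su(x_k)\leq0$. Since $u\geq\phi$, the claim follows.
\end{proof}

We come to the main step.

\begin{lem}\label{lem:equation}
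We have $\D u=u-\phi$ at every point of $\{u<\psi\}$.
\end{lem}

\begin{proof}
Suppose that the equation fails at some point of $\{u<\psi\}$, which we take as the origin.
Then
\begin{equation}\label{eq:strict}
u(0)<\psi(0)\quad\hbox{and}\quad\D u(0)>u(0)-\phi(0)\geq0.
\end{equation}
Thus Lemmas \ref{lem:lines} and \ref{lem:flat} apply to $u$. Let $\kappa$, $\ell$, and
$\theta$ be given by them, and set $v=u-\ell$. For $r>0$, let $d=2\theta(r)r^{2s}+r^2$. Then
$|v|\leq d$ in $B_{2r}$, and $0<d=o(r^{2s})$ as $r\searrow0$. Define
\[
P(x)=\ell(x)+d-\frac{2d}{r^2}|x|^2\quad\hbox{and}\quad
w=\begin{cases}
\max\{u,P\}&\hbox{in}~B_{2r}\\
u&\hbox{in}~\R^n\setminus B_{2r}.
\end{cases}
\]
In $B_{2r}\setminus B_r$ we have $P\leq\ell-d\leq u$. So $w$ is continuous and equals $u$
outside $B_r$. Moreover, $u\leq w\leq u+2d$ and $w(0)=u(0)+d$. We will show that $w\in\F$
for small $r$, which contradicts the definition of $u$.

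If $w(x)=u(x)$, then $\delta(w,x,\cdot)\geq\delta(u,x,\cdot)$, and $w$ inherits from $u$ both
of the inequalities required at $x$.

Assume now that $w(x)>u(x)$. Then $|x|<r$ and $w(x)=P(x)\leq\ell(x)+d$. If $|y|<r$, the points
$x\pm y$ lie in $B_{2r}$, where $w\geq P$. Hence
\[
\delta(w,x,y)\geq\delta(P,x,y)=-\frac{4d}{r^2}|y|^2
\geq\delta(u,0,y)-\Big(M_2+\frac{4d}{r^2}\Big)|y|^2.
\]
If $|y|\geq r$, the points $x\pm y$ and $\pm y$ lie in $B_{2|y|}$, where $v$ has Lipschitz
constant $\theta(|y|)|y|^{2s-1}$. As $w\geq\ell+v$ and $v(y)+v(-y)=\delta(u,0,y)$, we get
\[
\delta(w,x,y)\geq v(x+y)+v(x-y)-2d\geq\delta(u,0,y)-2d-2r\theta(|y|)|y|^{2s-1}.
\]
Since $\delta(u,0,y)\leq\omega(y)$, the two estimates give
\begin{equation}\label{eq:error}
\min\{\delta(w,x,y),\omega(y)\}\geq\delta(u,0,y)-E(|y|),\qquad
E(t)=\begin{cases}
(M_2+4dr^{-2})t^2&\hbox{if}~t<r\\
2d+2r\theta(t)t^{2s-1}&\hbox{if}~t\geq r.
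\end{cases}
\end{equation}
The error is radial and independent of $x$, and its integral along a ray is
\[
\tau:=\int_0^\infty E(t)\,\frac{dt}{t^{1+2s}}
=\frac{M_2r^{2-2s}+4dr^{-2s}}{2-2s}+\frac{dr^{-2s}}{s}
+2\int_1^\infty\theta(rt)\,\frac{dt}{t^2}.
\]
This tends to $0$ as $r\searrow0$; for the last term, use Lemma \ref{lem:flat} and dominated
convergence. Take $r$ so small that $\tau<\kappa$. We integrate \eqref{eq:error} in polar
coordinates and use $J_u\geq\kappa$ to obtain
\[
\Dc w(x)\geq\inf_{A\in\M}\int_{\Sph}(J_u-\tau)\,d\nu_A
\geq\Big(1-\frac{\tau}{\kappa}\Big)\inf_{A\in\M}\int_{\Sph}J_u\,d\nu_A
=\Big(1-\frac{\tau}{\kappa}\Big)\D u(0).
\]
As $r\searrow0$, the right-hand side tends to $\D u(0)$, whereas
\[
\sup_{B_r}(w-\phi)\to u(0)-\phi(0)\quad\hbox{and}\quad\sup_{B_r}(w-\psi)\to u(0)-\psi(0).
\]
By \eqref{eq:strict}, if $r$ is small, then $\Dc w\geq w-\phi$ and $w\leq\psi$ throughout
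$\{w>u\}$. Hence $w\in\F$.
\end{proof}

With the equation available at every point, the strict separation from $\phi$ reduces to a
comparison of volumes.

\begin{lem}\label{lem:separation}
We have $u>\phi$ in $\R^n$.
\end{lem}

\begin{proof}
Suppose that $u(x)=\phi(x)$. Then $u(x)<\psi(x)$ and
$\delta(u,x,\cdot)\geq\delta(\phi,x,\cdot)\geq0$, so Lemma \ref{lem:equation} gives
$\D\phi(x)\leq\D u(x)=0$. By strict convexity, $b=\min_{|y|=1}\delta(\phi,x,y)$ is positive,
and by convexity, $\delta(\phi,x,y)\geq b$ for all $|y|\geq1$. For every $A\in\M$, the
ellipsoid $A^{-1}B_1$ has the same volume as $B_1$. Therefore, by \eqref{eq:polar},
\[
L_A^s\phi(x)\geq b\,\mu\big(B_2\setminus A^{-1}B_1\big)
\geq\frac{b\,c_{n,s}}{2}\,\frac{|B_2|-|B_1|}{2^{n+2s}}.
\]
Thus $\D\phi(x)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:sub}--\ref{lem:separation}, $u$ is a classical solution of
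\eqref{eq:obstacle}, it satisfies the Lipschitz and semiconcavity bounds, and $u>\phi$.

For uniqueness, let $u_1$ and $u_2$ be classical solutions with $u_1>u_2$ somewhere. Since
$u_1-u_2$ tends to $0$ at infinity, it attains a positive maximum at some point $x$. There,
$u_2(x)<u_1(x)\leq\psi(x)$ and $\delta(u_1,x,\cdot)\leq\delta(u_2,x,\cdot)$. Hence
\[
u_1(x)-\phi(x)\leq\D u_1(x)\leq\D u_2(x)=u_2(x)-\phi(x),
\]
which is impossible.

It remains to locate the contact set. The second condition in \eqref{eq:psi} has not been
used so far. All the arguments above remain valid if we replace $\psi$ by $+\infty$ and keep
the same $M_1$, $M_2$, and $\omega$; the supremum stays finite by the bound $\phi+C_0$ in
\eqref{eq:bounds}. They show that \eqref{eq:free} has a unique classical solution $\bar u$,
and that $\bar u$ is the supremum of a class containing $\F$. So $u\leq\bar u$, and the closed
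set $\{u=\psi\}$ is contained in $\{\psi\leq\bar u\}\subset\mathcal{K}$.
\end{proof}

\end{document}
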